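\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Standing Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sub}{\operatorname{Sub}}

\title[Finiteness properties of piecewise projective groups]{Finiteness properties of piecewise projective groups over rings of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farley attached five groups of piecewise projective bijections to each integer $n \geq 2$. They are closely related to the Lodha--Moore group when $n=2$, and he proved that they have type $F_{\infty}$ when $n=2$ or $3$. We prove that they have type $F_{\infty}$ for every $n$.

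More generally, let $\Gamma$ be an $\SSS$-arithmetic group of linear fractional transformations over a real number field, and assume that $\Gamma$ contains $PSL_{2}(\Z)$. We show that the piecewise-$\Gamma$ analogues of Thompson's groups $F$, $T$, and $V$ have type $F_{\infty}$ if and only if their breakpoints lie in finitely many $\Gamma$-orbits. As a consequence, we determine exactly which of Monod's groups of piecewise projective homeomorphisms of the line have type $F_{\infty}$, for all coefficient rings and all invariant sets of breakpoints.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction} \label{section:introduction}

Monod \cite{Monod} showed that groups of piecewise projective homeomorphisms of the line contain no non-abelian free subgroups, although many of them are non-amenable. Lodha and Moore \cite{LM} found a finitely presented non-amenable example, whose pieces are built from $PSL_{2}(\Z)$ and the map $x \mapsto 2x$. Lodha \cite{Lodha} proved that it has type $F_{\infty}$. Several of its relatives have type $F_{\infty}$ as well \cite{Zaremsky, LZ}.

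Farley \cite{Farley} asked what happens when $2$ is replaced by another integer $n$. Let $S_{n}$ be the inverse semigroup generated by the restrictions to $[0,1)$ of
\[ A(x) = \frac{x}{x+1}, \qquad B(x) = \frac{1}{2-x}, \qquad C_{n}(x) = \frac{nx}{(n-1)x+1}. \]
Let $S'_{n}$ be obtained by adjoining the map $x \mapsto x+1$ on $[0,\infty)$. The bijections of $[0,1)$ that are finite disjoint unions of elements of $S_{n}$ form a group $V(S_{n})$. Its subgroups $F(S_{n})$ and $T(S_{n})$ consist of the elements that preserve the linear order and the cyclic order, respectively. The groups $V(S'_{n})$ and $F(S'_{n})$ of bijections of $[0,\infty)$ are defined likewise. The main theorem of \cite{Farley} says that these five groups have type $F_{\infty}$ for $n=2,3$. Its proof, like the arguments in \cite{LM, Lodha}, rests on a finite list of identities that move $C_{n}$ past words in $A$ and $B$. Farley's computer search found no such list for any $n \geq 4$ that he tried, and to our knowledge those cases have remained open. We settle all of them.

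\begin{theorem} \label{theorem:farley}
For every $n \geq 2$, the groups $F(S_{n})$, $T(S_{n})$, $V(S_{n})$, $F(S'_{n})$, and $V(S'_{n})$ have type $F_{\infty}$.
\end{theorem}

The proof works over any real number field. We write $\PP = \R \cup \{\infty\}$. For a subring $\OO \subseteq \R$, we let $PGL_{2}^{+}(\OO)$ be the group of transformations of $\PP$ given by matrices in $GL_{2}(\OO)$ of positive determinant. The groups $F(J)$, $T(J)$, and $V(J)$ in the next statement consist of the bijections of an interval $J$ that are piecewise in $\Gamma$ with breakpoints in $P$, and that preserve the linear order, the cyclic order, or no order (Definition \ref{definition:groups}).

\begin{theorem} \label{theorem:main}
Let $\OO$ be a ring of $\SSS$-integers in a number field $K \subseteq \R$, where $\SSS$ is finite. Let $\Gamma$ be a subgroup of finite index in $PGL_{2}^{+}(\OO)$ that contains $PSL_{2}(\Z)$. Let $P \subseteq \PP$ be a $\Gamma$-invariant set that contains $\infty$, and whose points have non-trivial stabilizers. If $G$ is $F(J)$, $T(J)$, or $V(J)$, then the following are equivalent:
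\begin{enumerate}
\item $G$ has type $F_{\infty}$;
\item $G$ is finitely generated;
\item $P$ is a finite union of $\Gamma$-orbits.
\end{enumerate}
\end{theorem}

Now let $\Lambda$ be any unital subring of $\R$, and let $P \subseteq \PP$ be any $PSL_{2}(\Lambda)$-invariant set containing $\infty$. Monod \cite{Monod2} considers the group $H_{P}(\Lambda)$ of increasing homeomorphisms of $\R$ that are piecewise in $PSL_{2}(\Lambda)$, with finitely many breakpoints, all in $P$. For this family we obtain a complete answer.

\begin{theorem} \label{theorem:monod}
The group $H_{P}(\Lambda)$ has type $F_{\infty}$ if and only if $\Lambda$ is a finitely generated ring of algebraic numbers and only finitely many $PSL_{2}(\Lambda)$-orbits in $P$ have non-trivial stabilizers.
\end{theorem}

For instance, the piecewise-$PSL_{2}(\Z[\sqrt{2}])$ homeomorphisms of the line with breakpoints in $\Q(\sqrt{2})$ form a group of type $F_{\infty}$. It also follows that the group of all piecewise projective homeomorphisms of the line with algebraic coefficients is a directed union of groups of type $F_{\infty}$. We do not treat arithmetic groups that fail to contain $PSL_{2}(\Z)$. When $\Lambda$ contains a transcendental number, we rule out type $F_{\infty}$ but do not find the largest $m$ for which $H_{P}(\Lambda)$ has type $F_{m}$.

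The proof of Theorem \ref{theorem:main} uses no rewriting rules. It has three steps.

\begin{enumerate}
\item[1)] The group $\Gamma$ acts on a product $E$ of hyperbolic spaces and trees, and each $v \in P$ has a convex height function $h_{v}$ on $E$. We call a finite subset of $P$ \emph{$R$-small} if its heights are all at most $R$ at some point of $E$. Only finitely many orbits of sets are $R$-small. This is classical reduction theory, of the kind that underlies the finiteness properties of $\Gamma$ itself \cite{BS}. The same lattice structure of $\Gamma$ is used in \cite{Monod2} to prove non-amenability.

\item[2)] The subdivisions of an interval are the vertices of a cube complex, and smallness singles out a subcomplex for each $R$. We show that every compact subset of this subcomplex can be contracted after increasing $R$ by an amount that does not depend on the interval (Theorem \ref{theorem:subdivision}). This is the main new ingredient. A point of $E$ and a radius determine a subdivision of the circle, much as a bound on denominators determines a Farey sequence, and convexity lets us move such subdivisions along geodesics of $E$.

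\item[3)] We let $G$ act on a directed set of marked subdivisions and apply Brown's criterion. The directed set follows Brown \cite{Brown} and Farley--Hughes \cite{FH}, and the cubes follow Stein \cite{Stein}. Our complexes need not be ``rich in contractions'' in the sense of \cite{FH}. We make up for this by adding auxiliary edges, which exist because there are only finitely many intervals up to piecewise equivalence.
\end{enumerate}

Belk, Hyde, and Matucci \cite{BHM} give a different method for adding orbits of singular points to a group whose finiteness properties are already known. We do not use it, since all of the breakpoints are handled together in step 2).

The paper is arranged as follows. Section \ref{section:family} defines the groups, counts intervals up to equivalence, and proves the implication $(2) \Rightarrow (3)$ of Theorem \ref{theorem:main}. Section \ref{section:heights} introduces heights, and Section \ref{section:subdivision} carries out step 2). Section \ref{section:directed} builds the complex on which $G$ acts. Section \ref{section:Finfty} completes the proof of Theorem \ref{theorem:main}, and Section \ref{section:remaining} deduces Theorems \ref{theorem:farley} and \ref{theorem:monod}.

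\section{A family of piecewise projective groups} \label{section:family}

\begin{assumption} \label{assumption:standing}
Until Section \ref{section:remaining}, $K$, $\SSS$, $\OO$, $\Gamma$, and $P$ are as in Theorem \ref{theorem:main}. The set $\SSS$ of places includes all of the archimedean ones.
\end{assumption}

The set $P$ contains $\PP(\Q)$. Each of its orbits is dense, because $PSL_{2}(\Z)$ acts minimally on $\PP$. Each of its points has degree at most two over $K$, being fixed by a non-trivial element of $\Gamma$. The group $PSL_{2}(\OO)$ has finite index in $PGL_{2}^{+}(\OO)$, since $\OO^{\times}$ is finitely generated.

\begin{definition} (arcs; strings)
For distinct $u,v \in P$, we let $[u,v)$ be the half-open, positively oriented arc of $\PP$ from $u$ to $v$. Unless it is called open or closed, an \emph{arc} is a set of this form. It \emph{begins} at the orbit $\Gamma u$ and \emph{ends} at the orbit $\Gamma v$.

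A \emph{string} is a finite non-empty sequence $J = I_{1} \cdots I_{k}$ of arcs such that $I_{j+1}$ begins at the orbit where $I_{j}$ ends. We identify $J$ with the disjoint union of the $I_{j}$, ordered from left to right. A string is \emph{closed} if it begins and ends at the same orbit.
\end{definition}

\begin{definition} \label{definition:groups} (piecewise maps; the groups $F(J)$, $T(J)$, $V(J)$)
A map $f: J \to J'$ between strings is \emph{piecewise} if the arcs of $J$ can be cut into finitely many arcs, each of which $f$ sends into one arc of $J'$ by an element of $\Gamma$. We let $V(J)$ be the group of piecewise bijections of $J$, and $F(J)$ the subgroup of increasing ones. If $J$ is closed, we let $T(J)$ be the subgroup that preserves the cyclic order.

Two strings are \emph{equivalent}, written $J \approx J'$, if there is an increasing piecewise bijection between them.
\end{definition}

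\begin{lemma} \label{lemma:arcstabilizer}
The stabilizer in $\Gamma$ of an arc $[u,v)$ is finitely generated and abelian.
\end{lemma}

\begin{proof}
Taking the derivative at the fixed point $u$ embeds the stabilizer in $\R^{\times}$. The derivative is a ratio of eigenvalues of a matrix in $GL_{2}(\OO)$, so it is a unit in the integral closure of $\OO$ in $K(u)$. These units form a finitely generated group.
\end{proof}

\begin{proposition} \label{proposition:classes} (finitely many classes of strings)
If $P/\Gamma$ is finite, then there are only finitely many strings up to equivalence.
\end{proposition}

\begin{proof}
Call $[u,v)$ \emph{compressible} if elements of the stabilizer $\Gamma_{u}$ map it into arbitrarily small neighborhoods of $u$. Since $\Gamma_{u}$ contains a parabolic or hyperbolic element, all sufficiently short arcs $[u,v)$ are compressible. If $u \in \Gamma\infty$, then $\Gamma_{u}$ contains a parabolic element, and all arcs $[u,v)$ are compressible. Thus any arc can be cut into two compressible arcs, at a rational point near its initial point.

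A compressible arc can be moved by $\Gamma$ onto a proper initial segment of any arc that begins at the same orbit. By induction, a string $J$ is equivalent to a proper initial segment of any arc that begins where $J$ does. In particular, every string is equivalent to an arc, and if $J$ and $J'$ begin at the same orbit then $J' \approx JJ''$ for some string $J''$. Symmetrically, if they end at the same orbit then $J' \approx J''J$ for some $J''$.

Let $\Pi$ be the semigroup of classes of strings that begin and end at $\Gamma\infty$. The equations $ax=b$ and $ya=b$ are always solvable in $\Pi$, so $\Pi$ is a group. Given orbits $o$ and $o'$, fix strings $J_{1}$ from $o$ to $\Gamma\infty$ and $J_{2}$ from $\Gamma\infty$ to $o'$. Every string from $o$ to $o'$ is equivalent to $J_{1}JJ_{2}$ for some $J$ whose class is in $\Pi$. It is therefore enough to show that $\Pi$ is finite.

For $u,v \in \Gamma\infty$, let $\langle u,v \rangle \in \Pi$ be the class of $[u,v)$, and put $\langle u,u \rangle = 1$. The arcs $[0,1)$ and $[1,\infty)$ are $PSL_{2}(\Z)$-translates of $[0,\infty)$. Hence $\langle 0,\infty \rangle$ is idempotent, and so it is trivial. Every arc with rational endpoints can be cut into such translates, so its class is also trivial. The identity map of the circle shows that
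\[ \langle \infty, v \rangle \langle v, \infty \rangle = \langle \infty, 0 \rangle \langle 0, \infty \rangle = 1, \]
and translating gives $\langle u,v \rangle \langle v,u \rangle = 1$ for all $u,v \in \Gamma\infty$. It follows that
$\langle u,v \rangle \langle v,w \rangle = \langle u,w \rangle$, whatever the cyclic order of $u$, $v$, $w$. Thus $\gamma \mapsto \langle \infty, \gamma\infty \rangle$ is a homomorphism from $\Gamma$ onto $\Pi$, and its kernel contains $PSL_{2}(\Z)$.

If $|\SSS|=1$, then $\OO = \Z$ and $\Pi$ is trivial. If $|\SSS| \geq 2$, then every non-central normal subgroup of a finite-index subgroup of $SL_{2}(\OO)$ has finite index, by Margulis's normal subgroup theorem \cite[Chapter VIII]{Margulis}. So $\Pi$ is finite.
\end{proof}

\begin{corollary} \label{corollary:necessity}
If $P/\Gamma$ is infinite, then no group between $F(J)$ and $V(J)$ is finitely generated.
\end{corollary}

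\begin{proof}
Given finitely many elements of $V(J)$, let $P_{0} \subseteq P$ be a finite union of orbits that contains $\infty$, the endpoints of the arcs of $J$, and the points where these elements cut $J$. Every element of the group that they generate needs cuts only in $P_{0}$.

Choose $q \in P - P_{0}$ in the first arc of $J$. Choose $\gamma \in \Gamma_{q}$ and a rational point $b$ of that arc so that $\gamma^{k}b$ decreases to $q$. Let $J_{k}$ be the part of $J$ from $\gamma^{k}b$ onward. Proposition \ref{proposition:classes}, applied to $P_{0} \cup \Gamma q$, gives an equivalence $J_{k} \to J_{l}$ for some $k<l$. Extend it by $\gamma^{l-k}$ on $[q,\gamma^{k}b)$ and by the identity to the left of $q$. The result is an element of $F(J)$ that needs a cut at $q$.
\end{proof}

From here through Section \ref{section:Finfty}, we assume that $P/\Gamma$ is finite.

\section{Heights} \label{section:heights}

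In this section, we collect the arithmetic facts that we need. We write $\CC = \PP(K)$. We do not assume that $\CC \subseteq P$, or that $P \subseteq \CC$.

\subsection{The space $E$}

For a place $p$ of $K$, let $K_{p}$ be the completion and $d_{p}$ its degree over the corresponding completion of $\Q$. Let $|\cdot|_{p}$ be the extension to $\overline{K}_{p}$ of the usual absolute value on the latter. Let $\|\cdot\|$ denote the Euclidean norm on $\R^{2}$ if $p$ is archimedean, and the maximum norm otherwise. For $g \in GL_{2}(K_{p})$ and $s \in \R$, define a norm on $\overline{K}_{p}^{\,2}$ by
\[ N_{g,s}(\mathbf{v}) = |\det g|_{p}^{-1/2} \, \big\| ( e^{s/2}|a|_{p}, \, e^{-s/2}|b|_{p} ) \big\|, \qquad \text{where } (a,b) = g\mathbf{v}. \]
The \emph{standard norm} is $o_{p} = N_{1,0}$. The set $Y_{p}$ of all the norms $N_{g,s}$ is the usual model of $\Hy^{2}$, of $\Hy^{3}$, or of the Bruhat--Tits tree \cite{GI}, according as $p$ is real, complex, or finite. (Each of these norms is determined by its restriction to $K_{p}^{2}$.) The curves $s \mapsto N_{g,s}$ are unit speed geodesics, and any two points lie on one of them. The group $PGL_{2}(K_{p})$ acts by isometries, via $(gN)(\mathbf{v}) = |\det g|_{p}^{1/2} N(g^{-1}\mathbf{v})$.

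The defining formula shows that, for $\mathbf{v} \neq 0$, the function $N \mapsto \log N(\mathbf{v})^{2}$ is convex and $1$-Lipschitz. If $p$ is archimedean and $\mathbf{v} \in K_{p}^{2}$, it is a Busemann function that decreases toward the boundary point $[\mathbf{v}]$. We also have Hadamard's inequality $|\det(\mathbf{u},\mathbf{v})|_{p} \leq N(\mathbf{u})N(\mathbf{v})$.

Let $E = \prod_{p \in \SSS} Y_{p}$. This is a proper CAT(0) space on which $\Gamma$ acts by isometries. We write
\[ E = \Hy^{2} \times Y, \qquad x = (z,t), \]
where the first factor belongs to the given embedding $K \subseteq \R$. The boundary of this factor is $\PP$, with its given action of $\Gamma$.

\begin{definition} (heights)
Let $v = [\mathbf{v}] \in \PP$, where $\mathbf{v} \in L^{2}$ and $L \subseteq \R$ is a finite extension of $K$. For $x \in E$, put $x_{p} = o_{p}$ when $p \notin \SSS$, and define
\[ h_{v}(x) = \sum_{p} \frac{d_{p}}{[L:K]} \sum_{\iota : L \to \overline{K}_{p}} \log x_{p}(\iota \mathbf{v})^{2}. \]
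Here $p$ runs over all places of $K$, and $\iota$ over the $K$-embeddings. By the product formula, $h_{v}$ does not depend on $\mathbf{v}$ or $L$. We set
\[ \kappa = \sum_{p \in \SSS} d_{p}, \qquad E_{r} = \{ x \in E \mid h_{w}(x) \geq -r \text{ for all } w \in \CC \}. \]
\end{definition}

\begin{proposition} \label{proposition:heights} (properties of heights)
Let $u,v \in P \cup \CC$.
\begin{enumerate}
\item $h_{v}$ is convex and $\kappa$-Lipschitz, and $h_{\gamma v}(\gamma x) = h_{v}(x)$ for $\gamma \in \Gamma$.
\item If $u \neq v$, then $h_{u} + h_{v} \geq 0$.
\item $h_{v}(z,t)$ does not increase as $z$ moves along a geodesic toward $v$. If $v \in \CC$, it is a Busemann function of $z$, based at $v$, plus a function of $t$.
\item Given $r \in \R$ and a compact subset of $E$, only finitely many $v \in P \cup \CC$ satisfy $h_{v} \leq r$ somewhere on that subset.
\item $\Gamma$ acts cocompactly on each $E_{r}$.
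\end{enumerate}
\end{proposition}

\begin{proof}
Convexity and the Lipschitz bound hold term by term. A matrix $g \in GL_{2}(\OO)$ preserves $o_{p}$ for $p \notin \SSS$, and $\sum_{p \in \SSS} d_{p} \log |\det g|_{p} = 0$. This gives (1). Part (2) follows from Hadamard's inequality and the product formula for $\det(\mathbf{u},\mathbf{v})$.

Part (3) is clear for $v \in \CC$. Otherwise $v$ has one other conjugate $\bar{v}$ over $K$, which is real, and the terms that involve $z$ are the average of Busemann functions at $v$ and $\bar{v}$. The first decreases at unit speed as $z$ moves toward $v$, and the second is $1$-Lipschitz.

At the point $o = (o_{p})$, the number $h_{v}(o)$ differs by a bounded amount from $2[K:\Q]$ times the absolute logarithmic Weil height of $v$. Northcott's theorem says that only finitely many algebraic points have bounded height and degree \cite[Theorem 1.6.8]{BG}. Together with (1), this gives (4).

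For (5), let $K_{\SSS} = \prod_{p \in \SSS} K_{p}$. The group $SL_{2}(K_{\SSS})$ acts cocompactly on $E$. So there is $r'$ such that each point of $E_{r}$ lies within a uniform distance of some $g^{-1}o \in E_{r'}$, where $g \in SL_{2}(K_{\SSS})$. A non-zero $\mathbf{v} \in \OO^{2}$ has $o_{p}(\mathbf{v}) \leq 1$ for $p \notin \SSS$, and therefore
\[ \prod_{p \in \SSS} o_{p}(g_{p}\mathbf{v})^{2d_{p}} \geq \exp h_{[\mathbf{v}]}(g^{-1}o) \geq e^{-r'}. \]
Hence the non-zero vectors of the lattices $g\OO^{2}$ avoid a fixed neighborhood of $0$ in $K_{\SSS}^{2}$. Mahler's criterion, in its $\SSS$-adic form \cite{KST}, says that a set of such $g$ is relatively compact in $SL_{2}(K_{\SSS})/SL_{2}(\OO)$. Since $\Gamma$ is commensurable with $PSL_{2}(\OO)$, (5) follows.
\end{proof}

\subsection{Small sets and horoballs}

\begin{definition} (small sets)
A finite set $\sigma \subseteq P$ with at least two points is \emph{$R$-small} if there is $x \in E$ such that $h_{v}(x) \leq R$ for all $v \in \sigma$. We call $x$ a \emph{witness}. An arc is $R$-small if its pair of endpoints is.
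\end{definition}

\begin{lemma} \label{lemma:small}
Every witness of an $R$-small set lies in $E_{R}$. There are finitely many $\Gamma$-orbits of $R$-small sets.
\end{lemma}

\begin{proof}
Each $w \in \CC$ differs from some point of the set, so the first claim follows from Proposition \ref{proposition:heights}(2). The second then follows from parts (5) and (4).
\end{proof}

The next lemma lets us avoid the horoballs at those points of $\CC$ that are not allowed as breakpoints.

\begin{lemma} \label{lemma:retraction}
Let $D>0$, and put $U_{w} = \{ x \in E \mid h_{w}(x) < -D \}$ for $w \in \CC$. There is a continuous map $\rho : E \to E$ such that
\begin{enumerate}
\item $\rho$ preserves the coordinate $z$, and $z \mapsto \rho(z,t)$ is $2$-Lipschitz for each $t$;
\item $\rho(x) = x$ unless $x \in U_{w}$ for some $w \in \CC - P$;
\item $\rho(x) \in E_{D}$ unless $x \in U_{w}$ for some $w \in \CC \cap P$.
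\end{enumerate}
\end{lemma}

\begin{proof}
If $K=\Q$, then $\CC \subseteq P$ and we take the identity. Otherwise $K$ has a second archimedean place $p$. By Proposition \ref{proposition:heights}(2) and (4), the closed sets $\{ h_{w} \leq -D \}$ are pairwise disjoint and form a locally finite family. If $x$ lies in one of them and $w \notin P$, move the coordinate $x_{p}$ directly away from the boundary point $w$ of the hyperbolic space $Y_{p}$, through the distance $(-D-h_{w}(x))/d_{p}$. Leave all other points fixed.

This defines a continuous map. A point that is moved lands where $h_{w} = -D$, and so it lands in $E_{D}$. For fixed $t$ and $w$, the coordinate $x_{p}$ moves along a fixed ray, through a distance that is a $1$-Lipschitz function of $z$. This gives (1).
\end{proof}

\section{Subdivision complexes} \label{section:subdivision}

\begin{definition} (the complexes $\Sub(I)$ and $\Sub_{R}(I)$)
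Let $I = [a,b)$ be an arc. We let $\Sub(I)$ be the set of finitely supported functions $\mu : P \cap [a,b] \to [0,1]$ with $\mu(a) = \mu(b) = 1$. This is a cube complex. An open cube is specified by saying where $\mu = 1$ and where $\mu = 0$, and the vertices are the subdivisions of $I$ into arcs.

The points where $\mu = 1$ cut $[a,b]$ into closed arcs, the \emph{spans} of $\mu$. The intersection of a span with the support of $\mu$ is a \emph{block} of $\mu$. Spans and blocks are constant on each open cube, and we call them the spans and blocks of the cube. Each block of a face of a cube is contained in a block of that cube. Hence the functions whose blocks are all $R$-small form a subcomplex $\Sub_{R}(I)$.
\end{definition}

(These are the cubes of Stein \cite{Stein}, or equally those of the cobar construction \cite{Adams}.) Since $P/\Gamma$ is finite, we can fix $R_{0} \geq 0$ such that each $h_{v}$, for $v \in P$, takes some value at most $R_{0}$.

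\begin{theorem} \label{theorem:subdivision} (uniform contraction of subdivisions)
For each $R \geq R_{0}$ there is $R' \geq R$ with the following property. For every arc $I$, the complex $\Sub_{R'}(I)$ is non-empty, and the inclusion of any finite subcomplex of $\Sub_{R}(I)$ into $\Sub_{R'}(I)$ is null-homotopic.
\end{theorem}

The proof takes up the rest of this section. We fix $R \geq R_{0}$, put $D = R+2$, and take $\rho$ from Lemma \ref{lemma:retraction}. We also fix $R_{1} \geq R$ such that
\begin{equation} \label{equation:dense}
\begin{minipage}{0.82\linewidth}
if $x = (z,t) \in E_{D}$, then every open arc that subtends an angle of at least $1/2$ at $z$ contains some $v \in P$ with $h_{v}(x) \leq R_{1} - 2\kappa$.
\end{minipage}
\end{equation}
Such an $R_{1}$ exists. Indeed, by Proposition \ref{proposition:heights}(5) we may assume that $x$ lies in a fixed compact set, and then one finite subset of the dense set $P$ meets all of the arcs in question. We will prove the theorem with
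\[ R' = R_{1} + 1 + 4\kappa. \]

\subsection{The subdivision determined by a label}

\begin{definition} (labels; visible points)
A \emph{label} is a pair $\ell = (x,s)$, where $x = (z,t) \in E$ and $s \geq 0$, such that $h_{w}(x) + s > -D$ for all $w \in \CC$. For $\xi \in \PP$, let $z_{\xi}$ be the point at distance $s$ from $z$ on the ray toward $\xi$, and put
\[ c_{\ell}(\xi) = (z_{\xi},t). \]
We give $\PP$ the \emph{$\ell$-metric}, in which the length of an arc is $e^{s}$ times the angle that it subtends at $z$. A point $v \in P$ is \emph{visible} from $\ell$ if $h_{v}(c_{\ell}(v)) \leq R$.
\end{definition}

By Proposition \ref{proposition:heights}(3), $v$ is visible from $(x,s)$ in each of the cases
\begin{equation} \label{equation:visible}
h_{v}(x) \leq R; \qquad\qquad v \in \CC \text{ and } h_{v}(x) - s \leq R.
\end{equation}

We need three facts from plane hyperbolic geometry. First, $c_{\ell}$ is $1$-Lipschitz for the $\ell$-metric, since $\sinh s \leq e^{s}$. So $\rho c_{\ell}$ is $2$-Lipschitz. Second, if an arc with endpoint $\xi$ subtends the angle $\theta < \pi$ at $z$ and the angle $\theta'$ at $z_{\xi}$, then $\tan(\theta'/2) = e^{s}\tan(\theta/2)$. In particular, $\theta' \geq 1/2$ if the arc has $\ell$-length $1$. Third, if $w \in \CC$ and $\theta \in [0,\pi]$ is the angle at $z$ between $w$ and $\xi$, then
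\begin{equation} \label{equation:busemann}
h_{w}(c_{\ell}(\xi)) = h_{w}(x) + \log(\cosh s - \sinh s \cos\theta).
\end{equation}

For $w \in \CC \cap P$, the \emph{gap} at $w$ is the set $\{ \xi \in \PP \mid c_{\ell}(\xi) \in U_{w} \}$. By \eqref{equation:busemann} and the definition of a label, it is either empty or an open arc centered at $w$, of angular radius less than $\pi$. The radius, taken to be $0$ for an empty gap, depends continuously on $\ell$. (For $s>0$ this is read off from \eqref{equation:busemann}. Near a label with $s=0$ the gap is empty.) By Proposition \ref{proposition:heights}(2) and (4), distinct gaps have disjoint closures, and only finitely many are ever non-empty as $\ell$ ranges over a compact set.

Let $\Theta_{\ell}$ be the complement of the union of the gaps, and let $\delta_{\ell}(\xi)$ be the $\ell$-distance from $\xi$ to $\Theta_{\ell}$. For $\xi$ in a gap, this is the distance to the nearer endpoint of the gap. It follows that $\delta_{\ell}(\xi)$ is continuous in $\ell$.

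Let $\chi : \R \to [0,1]$ equal $1$ on $(-\infty,0]$, equal $0$ on $[1,\infty)$, and be linear in between. Define $\nu_{\ell} : P \to [0,1]$ by
\[ \nu_{\ell}(v) = \max \Big\{ \chi\big( h_{v}(c_{\ell}(v)) - R \big), \ \
\chi\big( h_{v}(\rho c_{\ell}(v)) - R_{1} \big) \cdot \chi\big( \delta_{\ell}(v) - 1 \big) \Big\}. \]
The first term selects the visible points. The second adds a net of further points, but stays out of the interiors of long gaps.

\begin{lemma} \label{lemma:nu}
\begin{enumerate}
\item If $v$ is visible from $\ell$, then $\nu_{\ell}(v) = 1$.
\item If $\nu_{\ell}(v) > 0$, then $h_{v}(\rho c_{\ell}(v)) \leq R_{1}+1$.
\item Each $\nu_{\ell}(v)$ is continuous in $\ell$. As $\ell$ ranges over a compact set, the supports of the $\nu_{\ell}$ stay in one finite set.
\item Suppose that $a \neq b$, that $\nu_{\ell}(a) = \nu_{\ell}(b) = 1$, and that $\nu_{\ell} < 1$ on the open arc $(a,b)$. Then the intersection $\sigma$ of $[a,b]$ with the support of $\nu_{\ell}$ is $R'$-small.
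\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $\ell$. Part (1) is immediate. Part (2) is clear if the second term is positive. If the first is positive, then $h_{v}(c(v)) < R+1$. By Proposition \ref{proposition:heights}(2), $c(v)$ lies in no $U_{w}$ with $w \neq v$. Since $v \in P$, we get $\rho c(v) = c(v)$, and (2) follows. Part (3) follows from (2), Proposition \ref{proposition:heights}(4), and the continuity of $\delta$.

We prove (4). Suppose first that $[a,b]$ contains a point $\xi \in \Theta$. Then $\rho c(\xi)$ lies in $E_{D}$, and its first coordinate is $z_{\xi}$. By \eqref{equation:dense}, each of the two open arcs of $\ell$-length $1$ with endpoint $\xi$ contains a point $v \in P$ with $h_{v}(\rho c(\xi)) \leq R_{1} - 2\kappa$. This point has $h_{v}(\rho c(v)) \leq R_{1}$ and $\delta(v) \leq 1$, so $\nu(v) = 1$. It therefore does not lie in $(a,b)$. Hence all of $[a,b]$ is within $\ell$-distance $1$ of $\xi$. By (2) and the Lipschitz bounds, $\rho c(\xi)$ is a witness that $\sigma$ is $R'$-small.

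Otherwise $[a,b]$ lies in the gap at some $w$. The point $w$ is visible, so $w \notin (a,b)$. Thus $[a,b]$ lies in the half of the gap between $w$ and one endpoint $\xi$ of the gap. Let $v \in \sigma - \{w\}$. Since $c(v) \in U_{w}$, we have $h_{v}(c(v)) > D > R+1$, so the first term of $\nu(v)$ vanishes. Therefore $\delta(v) < 2$, which means that $v$ is within $\ell$-distance $2$ of $\xi$. By (2),
\[ h_{v}(\rho c(\xi)) \leq R_{1} + 1 + 4\kappa = R'. \]
Finally, $h_{w}(c(\xi)) = -D$, so $\rho c(\xi) = c(\xi)$ and $h_{w}(\rho c(\xi)) \leq R'$ as well. Again $\rho c(\xi)$ is a witness.
\end{proof}

\subsection{Labellings and the contraction}

\begin{definition} \label{definition:labelling} (labellings)
Let $I = [a,b)$, and let $\Sigma \subseteq P \cap [a,b]$ be a finite set containing $a$ and $b$. It cuts $[a,b]$ into closed arcs, which we call \emph{atoms}. A \emph{labelling} $\lambda$ assigns a label to each atom, subject to the following condition: if $v \in \Sigma$ is $a$, or $b$, or the common endpoint of two atoms with different labels, then $v$ is visible from the label of each atom that contains it.

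We define $\Psi(\lambda) \in \Sub(I)$ by requiring that it agree with $\nu_{\ell}$ on each atom with label $\ell$.
\end{definition}

By Lemma \ref{lemma:nu}(1), $\Psi(\lambda)$ is well defined, and it equals $1$ at $a$, at $b$, and wherever the label changes. Each of its blocks is therefore of the kind considered in Lemma \ref{lemma:nu}(4), so $\Psi(\lambda) \in \Sub_{R'}(I)$. By Lemma \ref{lemma:nu}(3), $\Psi$ is continuous on every compact family of labellings.

\begin{proof}[Proof of Theorem \ref{theorem:subdivision}]
Let $Z$ be a finite subcomplex of $\Sub_{R}(I)$. Let $\Sigma_{0}$ be a finite set that contains $a$, $b$, and the supports of all $\mu \in Z$. Form $\Sigma$ by inserting one rational point between each two consecutive points of $\Sigma_{0}$. Each atom $\alpha$ then has exactly one endpoint $v$ in $\Sigma_{0}$. For each $v \in \Sigma_{0}$, choose a point of $E$ where $h_{v} \leq R$, and call it $x_{*}(\alpha)$ for the atoms $\alpha$ that contain $v$. By \eqref{equation:visible}, $(x_{*}(\alpha),s)_{\alpha}$ is a labelling when $s$ is large. In particular, $\Sub_{R'}(I)$ is non-empty. We will deform $Z$ to the image of such a labelling under $\Psi$.

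\smallskip
\emph{Step 1: choosing witnesses continuously.}
Let $r : [0,1] \to [0,1]$ equal $0$ on $[0,1/3]$, equal $1$ on $[2/3,1]$, and be linear in between. Write $\mu' = r \circ \mu$. The straight-line homotopy from $\mu$ to $\mu'$ stays in $Z$.

For each closed cube $Q$ of $Z$, let $O_{Q}$ be the set of $\mu \in Z$ such that $\mu(v) < 1/3$ whenever the $v$-coordinate is identically $0$ on $Q$, and $\mu(v) > 2/3$ whenever it is identically $1$ on $Q$. These sets form an open cover of $Z$, and $\mu' \in Q$ for $\mu \in O_{Q}$. Let $(\psi_{Q})$ be a subordinate partition of unity. Choose a witness for each block of each cube $Q$, and let $x_{Q}(\alpha)$ be the witness for the block whose span contains the atom $\alpha$.

Let $x_{\mu}(\alpha)$ be the barycenter of the points $x_{Q}(\alpha)$ with weights $\psi_{Q}(\mu)$. In a complete CAT(0) space, the barycenter depends continuously on the weights, and lies in every closed convex set that contains the points of positive weight \cite[Section 6]{Sturm}. If $\psi_{Q}(\mu) > 0$, then each block of $\mu'$ is contained in a block of $Q$, and likewise for spans. Since heights are convex, we obtain:
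\begin{equation} \label{equation:witness}
\begin{minipage}{0.82\linewidth}
$x_{\mu}(\alpha)$ is the same for all atoms $\alpha$ in a given span of $\mu'$, and it is a witness that the corresponding block is $R$-small.
\end{minipage}
\end{equation}
By Lemma \ref{lemma:small}, $x_{\mu}(\alpha) \in E_{R}$. It follows from this and \eqref{equation:visible} that $\lambda_{\mu,s} = (x_{\mu}(\alpha),s)_{\alpha}$ is a labelling for every $s \geq 0$.

\smallskip
\emph{Step 2: passing to labellings.}
Consider the straight-line homotopy from $\mu'$ to $\Psi(\lambda_{\mu,0})$. Fix a span of $\mu'$, with witness $x$ as in \eqref{equation:witness}. Both functions equal $1$ at the endpoints of this span. For the label $\ell = (x,0)$, the map $\rho c_{\ell}$ is constant with value $x$. By Lemma \ref{lemma:nu}(2), on this span both functions are supported at points $v$ with $h_{v}(x) \leq R_{1}+1$. So the homotopy stays in $\Sub_{R'}(I)$.

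\smallskip
\emph{Step 3: increasing the radius.}
For $\tau \in [0,1]$, let $x_{\mu}^{\tau}(\alpha)$ run along the geodesic from $x_{\mu}(\alpha)$ to $x_{*}(\alpha)$ at constant speed. All of these points lie in one compact subset of $E$, on which the heights $h_{w}$, for $w \in \CC$, have a common lower bound. Choose $s_{*}$ so large that every $(x_{\mu}^{\tau}(\alpha),s_{*})$ is a label from which all points of $\Sigma - \Sigma_{0}$ are visible. This is possible by \eqref{equation:visible}, since those points are rational. Now deform $\Psi(\lambda_{\mu,0})$ to $\Psi(\lambda_{\mu,s_{*}})$ by increasing $s$.

\smallskip
\emph{Step 4: moving the centers.}
We claim that $(x_{\mu}^{\tau}(\alpha),s_{*})_{\alpha}$ is a labelling for all $\mu$ and $\tau$. Only the points $v \in \Sigma_{0}$ need to be checked. Suppose that $v$ is an endpoint of a span of $\mu'$, and let $\alpha$ be an atom containing $v$. Then $h_{v} \leq R$ at $x_{\mu}(\alpha)$ and at $x_{*}(\alpha)$. By convexity the same holds at $x_{\mu}^{\tau}(\alpha)$, so $v$ is visible. If $v$ is not an endpoint of a span, then the two atoms containing $v$ have the same $x_{\mu}(\alpha)$ and the same $x_{*}(\alpha)$, so their labels agree for all $\tau$. This proves the claim.

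Applying $\Psi$ gives a homotopy in $\Sub_{R'}(I)$. At $\tau=1$ it does not depend on $\mu$, which completes the proof.
\end{proof}

\section{A directed set construction} \label{section:directed}

We now fix a string $J$, and let $G$ be $F(J)$, $T(J)$, or $V(J)$. The three cases are treated together.

\subsection{The complex $\Delta$}

\begin{definition} (marked arcs; vertices; expansion)
Consider pairs $(f,I)$, where $I$ is an arc and $f : I \to J$ is a piecewise injection. If $G = F(J)$, we require that $f$ be increasing and that its image be an interval of $J$. If $G = T(J)$, we require the same for some linear order obtained by cutting the cyclic order of $J$. A \emph{marked arc} $[f,I]$ is a class of such pairs under the relation $(f,I) \sim (f\gamma^{-1},\gamma I)$, for $\gamma \in \Gamma$. We call $I$ its \emph{domain}; it is well defined up to $\Gamma$.

A \emph{vertex} is a finite set $\mathbf{v} = \{ [f_{1},I_{1}], \ldots, [f_{k},I_{k}] \}$ of marked arcs whose images partition $J$. We write $\mathbf{v} \leq \mathbf{v}'$ if $\mathbf{v}'$ is obtained by cutting the $I_{j}$ into arcs and restricting the $f_{j}$ to the pieces. The group $G$ acts on vertices by $g[f,I] = [gf,I]$.
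\end{definition}

Any vertex lies below one whose marked arcs are all represented by inclusions of subarcs of $J$, and two vertices of the latter kind have a common upper bound. So the vertices form a directed set.

The vertices above $\mathbf{v}$ correspond to the finite sets of interior cut points in the $I_{j}$. Thus every order interval $[\mathbf{v},\mathbf{v}']$ is a finite Boolean lattice, and its realization is a triangulated cube. We let $\Delta$ be the realization of the directed set, with these cubes as its cells. It is a contractible $G$-complex. The subcomplex spanned by the vertices above $\mathbf{v}$ is
\[ \Delta(\mathbf{v}) = \Sub(I_{1}) \times \cdots \times \Sub(I_{k}). \]

\begin{definition} (blocks; weight; the filtration)
Let $Q = [\mathbf{v},\mathbf{v}']$ be a cube. We call $\mathbf{v}$ its \emph{bottom vertex}. Each marked arc of $\mathbf{v}$ has a \emph{block}, which consists of the endpoints of its domain and the points where $\mathbf{v}'$ cuts the domain. The marked arc is \emph{uncut} if its block has only two points. The \emph{weight} of $Q$ is $|\mathbf{v}| + 2\dim Q$.

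Let $\Delta_{R}$ be the union of the cubes whose blocks are all $R$-small. Let $\Delta_{R,N} \subseteq \Delta_{R}$ be the union of those that also have weight at most $N$.
\end{definition}

A proper face of a cube has strictly smaller weight. The $\Delta_{R,N}$ are $G$-invariant subcomplexes, and $\Delta$ is their directed union. Note that
\begin{equation} \label{equation:product}
\Delta_{R} \cap \Delta(\mathbf{v}) = \Sub_{R}(I_{1}) \times \cdots \times \Sub_{R}(I_{k}).
\end{equation}

\subsection{Stabilizers and cocompactness}

\begin{proposition} \label{proposition:cocompact}
The stabilizer in $G$ of each cube is finitely generated and virtually abelian. The group $G$ acts cocompactly on each $\Delta_{R,N}$.
\end{proposition}

\begin{proof}
The stabilizer of a cube permutes the marked arcs $[f_{j},I_{j}]$ of the bottom vertex. If $g$ fixes each of them, then $gf_{j} = f_{j}\gamma_{j}$, where $\gamma_{j} \in \Gamma$ stabilizes $I_{j}$. The map $g \mapsto (\gamma_{j})$ is an injective homomorphism, so Lemma \ref{lemma:arcstabilizer} gives the first claim.

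For the second, list the marked arcs of the bottom vertex, using the linear or cyclic order of their images if $G$ is $F(J)$ or $T(J)$. Record the $\Gamma$-orbit of the pair (domain, block) for each one. By Lemma \ref{lemma:small}, the cubes of $\Delta_{R,N}$ produce only finitely many lists. If two cubes produce the same list, we can represent their marked arcs as $[f_{j},I_{j}]$ and $[f'_{j},I_{j}]$ with the same blocks. The union of the maps $f'_{j}f_{j}^{-1}$ is then an element of $G$ that carries one cube to the other.
\end{proof}

\section{The proof of the $F_{\infty}$ property} \label{section:Finfty}

\subsection{Brown's finiteness criterion}

We use the following consequence of \cite[Theorems 2.2 and 3.2]{Brown}.

\begin{theorem} \label{theorem:brown}
Let $G$ act on a contractible CW-complex, permuting the cells, with cell stabilizers of type $F_{\infty}$. Suppose that the complex is a directed union of invariant cocompact subcomplexes $X_{\alpha}$. Suppose that for all $n$ and $\alpha$ there is $\beta \geq \alpha$ such that every finite subcomplex of $X_{\alpha}$ of dimension at most $n$ is null-homotopic in $X_{\beta}$. Then $G$ has type $F_{\infty}$. \qed
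\end{theorem}

We verify the last hypothesis in two stages, controlling first the size of the blocks and then the weight. By Theorem \ref{theorem:subdivision}, we can fix $R_{*} \geq R_{0}$ such that $\Sub_{R_{*}}(I)$ is non-empty for all arcs $I$.

\subsection{Bounding the blocks}

\begin{proposition} \label{proposition:blocks}
For all $n \geq 0$ and $R \geq R_{*}$, there is $\widehat{R} \geq R$ such that every finite subcomplex $Z \subseteq \Delta_{R}$ of dimension at most $n$ is null-homotopic in $\Delta_{\widehat{R}}$.
\end{proposition}

\begin{proof}
Put $R^{(0)} = R$, and let $R^{(d+1)}$ be the constant that Theorem \ref{theorem:subdivision} assigns to $R^{(d)}$. By \eqref{equation:product}, for any vertex $\mathbf{v}$, every map of a sphere into $\Delta_{R^{(d)}} \cap \Delta(\mathbf{v})$ is null-homotopic in $\Delta_{R^{(d+1)}} \cap \Delta(\mathbf{v})$.

Choose an upper bound $\mathbf{v}_{*}$ for the vertices of $Z$, and a vertex $\mathbf{u}$ of the non-empty complex $\Delta_{R} \cap \Delta(\mathbf{v}_{*})$. We build a homotopy from the inclusion of $Z$ to the constant map at $\mathbf{u}$, one skeleton at a time. For each $d$-cube $Q$ with bottom vertex $\mathbf{v}$, we require that $Q \times [0,1]$ be mapped into $\Delta_{R^{(d+1)}} \cap \Delta(\mathbf{v})$.

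Both $Q$ and $\mathbf{u}$ lie in $\Delta_{R} \cap \Delta(\mathbf{v})$, and the bottom vertex of each face of $Q$ lies above $\mathbf{v}$. By induction, the boundary of $Q \times [0,1]$ is already mapped into $\Delta_{R^{(d)}} \cap \Delta(\mathbf{v})$. So the map extends as required, and we can take $\widehat{R} = R^{(n+1)}$.
\end{proof}

\subsection{Bounding the weight}

The proof of the next lemma is the ``grounded flag complex'' argument of Belk and Forrest \cite{BF}.

\begin{lemma} \label{lemma:matching}
Let $\mathcal{W}$ be a finite family of $L$-element sets, and let $\mathcal{M}$ be the simplicial complex of pairwise disjoint subfamilies. If $\mathcal{W}$ has more than $(n+1)L$ pairwise disjoint members, then $\mathcal{M}$ is $n$-connected.
\end{lemma}

\begin{proof}
Fix such members $w_{1}, \ldots, w_{k}$. A simplex of dimension at most $n$ meets at most $(n+1)L$ of them, so it lies in the closed star of some $w_{i}$. Any intersection of these stars is the closed star of a simplex, and is contractible. Hence the union of the stars is contractible. This union contains the $n$-skeleton of $\mathcal{M}$.
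\end{proof}

\begin{proposition} \label{proposition:weight}
For all $n \geq 0$, $R \geq R_{*}$, and $N \geq 1$, there are $\widetilde{R} \geq R$ and $\widetilde{N} \geq N$ with the following property. If a finite subcomplex $Z \subseteq \Delta_{R,N}$ of dimension at most $n$ is null-homotopic in $\Delta_{R}$, then it is null-homotopic in $\Delta_{\widetilde{R},\widetilde{N}}$.
\end{proposition}

\begin{proof}
\emph{Step 1: shortening chains.}
Every arc can be cut into $R$-small arcs, since $R \geq R_{*}$. By Proposition \ref{proposition:classes}, there is an integer $L$ such that every string is equivalent to a string of fewer than $L$ arcs, all $R$-small.

A \emph{run} is a sequence of marked arcs with disjoint images whose domains form a string. If $G$ is $F(J)$ or $T(J)$, we also require that the images be consecutive in $J$. A \emph{chain} is a set of $L$ marked arcs with $R$-small domains that can be arranged in a run.

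Fix representatives for the finitely many orbits of $R$-small arcs. They form finitely many strings $W = I_{1} \cdots I_{L}$. For each such $W$, fix an increasing piecewise bijection $g : I'_{1} \cdots I'_{L'} \to W$, where $L' < L$ and the $I'_{j}$ are $R$-small. In the connected complex constructed in Section \ref{section:directed} for the group $F(W)$, fix an edge path from $\{ [\mathrm{id},I_{j}] \}_{j}$ to $\{ [g,I'_{j}] \}_{j}$. There are constants $\widetilde{R} \geq R$ and $N_{0}$ such that the cells of these finitely many paths have $\widetilde{R}$-small blocks and weight at most $N_{0}$.

For each chain $w$, choose an arrangement of $w$ in a run, and write its members as $[f_{j},I_{j}]$ using the fixed representatives. The $f_{j}$ combine to a map $f : W \to J$. Composing the fixed path with $f$ gives a path $p_{w}$, parametrized by $[0,1]$, from $w$ to the set
\[ w^{-} = \{ [fg,I'_{1}], \ldots, [fg,I'_{L'}] \}. \]
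Its vertices are sets of marked arcs whose images partition $f(W)$. These choices need not be $G$-equivariant.

\smallskip
\emph{Step 2: an auxiliary complex.}
We enlarge $\Delta_{R}$ to a complex $X$. It has a cell $Q \times [0,1]^{M}$ for each cube $Q$ of $\Delta_{R}$ and each set $M$ of pairwise disjoint chains made of uncut marked arcs of $Q$. The cells with $M = \emptyset$ form $\Delta_{R}$. The facets of $Q \times [0,1]^{M}$ are identified with cells as follows.
\begin{itemize}
\item For a facet $Q'$ of $Q$, the facet $Q' \times [0,1]^{M}$ is the cell of that name.
\item The facet $t_{w}=0$, for $w \in M$, is $Q \times [0,1]^{M - \{w\}}$.
\item The facet $t_{w}=1$ is $Q^{w} \times [0,1]^{M - \{w\}}$, where $Q^{w}$ is obtained from $Q$ by replacing the uncut marked arcs $w$ with $w^{-}$.
\end{itemize}
These identifications are compatible, because they involve disjoint parts of $J$. Give the cell $Q \times [0,1]^{M}$ the weight of $Q$. Facets of the second kind have the same weight as the cell, and the other facets have smaller weight. So the cells of weight at most $k$ form a subcomplex $X_{k}$, which contains $\Delta_{R,k}$.

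Define $\phi : X \to \Delta$ on $Q \times [0,1]^{M}$ by replacing each $w \in M$ with $p_{w}(t_{w})$, and keeping the coordinates of $Q$. This respects the identifications, and it is the identity on $\Delta_{R}$. Weight is additive over disjoint parts of $J$, and a cell of $X_{k}$ involves at most $k$ chains. Hence
\begin{equation} \label{equation:return}
\phi(X_{k}) \subseteq \Delta_{\widetilde{R},\,k + kN_{0}}.
\end{equation}

\smallskip
\emph{Step 3: the pair $(X,X_{k})$ is $(n+1)$-connected for large $k$.}
For a cube $Q$ of $\Delta_{R}$, let $\mathcal{M}_{Q}$ be the simplicial complex whose simplices are the non-empty sets $M$ allowed in Step 2. The union of the cubes $[0,1]^{M}$, including the origin, is a cone. Its base is the subset where some $t_{w}=1$, and this base is homeomorphic to $\mathcal{M}_{Q}$. It follows that $X_{k}$ is obtained from $X_{k-1}$ by attaching, for each cube $Q$ of weight $k$, a cone along a map of the join $\partial Q * \mathcal{M}_{Q}$. It suffices to show that this join is $n$-connected whenever $k$ is large, with a bound independent of $Q$.

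If $\dim Q \geq n+2$, then the sphere $\partial Q$ is $n$-connected, and so is the join. Suppose that $\dim Q \leq n+1$, and let $\mathbf{v}$ be the bottom vertex. At most $n+1$ marked arcs of $\mathbf{v}$ are cut, and at least $k - 3(n+1)$ are uncut.

We claim that $\mathbf{v}$ can be divided into at most $m = |P/\Gamma|$ runs. If $G$ is $F(J)$ or $T(J)$, the order of the images arranges $\mathbf{v}$ in one run. If $G = V(J)$, form a directed graph with vertex set $P/\Gamma$, with one edge for each marked arc of $\mathbf{v}$, leading from the orbit where its domain begins to the orbit where it ends. The difference between in-degree and out-degree at each orbit is unchanged by cutting an arc. Since the vertices of $\Delta$ form a directed set, these differences are the same as for the arcs of the string $J$. So they all vanish, except possibly for one $+1$ and one $-1$. Each connected component of the graph therefore has a directed Euler trail, which proves the claim.

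Removing the cut marked arcs leaves at most $m+n+1$ runs. These contain at least
\[ \frac{k - 3(n+1)}{L} - (m+n+1) \]
pairwise disjoint chains. For large $k$ this number exceeds $(n+1)L$. Then $\mathcal{M}_{Q}$ is $n$-connected by Lemma \ref{lemma:matching}, and so is the join.

\smallskip
\emph{Step 4: conclusion.}
Choose $k \geq N$ so that $(X,X_{k})$ is $(n+1)$-connected. A null-homotopy of $Z$ in $\Delta_{R}$ is a map into $X$ from the cone on $Z$, which has dimension at most $n+1$. It can be deformed into $X_{k}$, keeping $Z$ fixed. By \eqref{equation:return}, composing with $\phi$ gives a null-homotopy of $Z$ in $\Delta_{\widetilde{R},\widetilde{N}}$, where $\widetilde{N} = k + kN_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Clearly (1) implies (2), and (2) implies (3) by Corollary \ref{corollary:necessity}. Assume (3). We apply Theorem \ref{theorem:brown} to $\Delta$ and the subcomplexes $\Delta_{R,N}$ with $R \geq R_{*}$. The hypotheses on stabilizers and cocompactness hold by Proposition \ref{proposition:cocompact}. Given $n$, $R$, and $N$, take $\widehat{R}$ from Proposition \ref{proposition:blocks}, and apply Proposition \ref{proposition:weight} to $n$, $\widehat{R}$, and $N$. Every finite subcomplex of $\Delta_{R,N}$ of dimension at most $n$ is null-homotopic in the resulting $\Delta_{\widetilde{R},\widetilde{N}}$. So $G$ has type $F_{\infty}$.
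\end{proof}

\section{The $F_{\infty}$ property for the groups of Farley and Monod} \label{section:remaining}

\subsection{The groups determined by $S_{n}$ and $S'_{n}$}

Let $\Gamma_{n} \leq PGL_{2}^{+}(\Z[1/n])$ be generated by $PSL_{2}(\Z)$ and $x \mapsto nx$. It contains all elementary matrices over the Euclidean ring $\Z[1/n]$. So it contains $PSL_{2}(\Z[1/n])$, and has finite index. Theorem \ref{theorem:main} therefore applies to $\Gamma = \Gamma_{n}$ and the single orbit $P = \PP(\Q)$.

Let $I = [0,1)$. The element $\theta(x) = x/(1-x)$ of $PSL_{2}(\Z)$ carries $I$ onto $[0,\infty)$, and $\theta C_{n} \theta^{-1}(x) = nx$. Thus $\Gamma_{n}$ is also generated by $PSL_{2}(\Z)$ and $C_{n}$.

\begin{lemma} \label{lemma:identify}
Every non-empty element of $S_{n}$ is the restriction of an element of $\Gamma_{n}$ to an arc. Conversely, if $\gamma \in \Gamma_{n}$ maps an arc $I' \subseteq I$ into $I$, then $\gamma|_{I'}$ is a finite disjoint union of elements of $S_{n}$.
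\end{lemma}

\begin{proof}
The first claim follows by induction on word length. For the converse, suppose first that $\gamma \in PSL_{2}(\Z)$. The translates of $I$ under $PSL_{2}(\Z)$ that lie in $I$ are the Farey intervals $\omega I$, where $\omega$ is a positive word in $A$ and $B$. Cut $I'$ into such intervals. If $\gamma \omega I = \omega' I$, then $\gamma = \omega'\omega^{-1}$, since $I$ has trivial stabilizer in $PSL_{2}(\Z)$. So $\gamma|_{\omega I} \in S_{n}$.

Now let $\mathcal{H}$ be the set of $\gamma \in \Gamma_{n}$ such that $\PP$ can be cut into finitely many arcs, on each of which $\gamma$ agrees with a composite $\alpha s \alpha'$ that is defined on that arc, with $\alpha, \alpha' \in PSL_{2}(\Z)$ and $s \in S_{n}$. By the previous paragraph, $\mathcal{H}$ is closed under composition, and the converse holds for all $\gamma \in \mathcal{H}$.

The involution $j(x) = \theta^{-1}(-1/\theta(x))$ lies in $PSL_{2}(\Z)$, exchanges $I$ with its complement, and satisfies $jC_{n}j = C_{n}^{-1}$. Cutting $\PP$ into $I$ and $jI$ shows that $\mathcal{H}$ contains $PSL_{2}(\Z)$ and $C_{n}^{\pm 1}$. Hence $\mathcal{H} = \Gamma_{n}$.
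\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:farley}]
By Lemma \ref{lemma:identify}, the groups $F(S_{n})$, $T(S_{n})$, and $V(S_{n})$ are $F(I)$, $T(I)$, and $V(I)$. They have type $F_{\infty}$ by Theorem \ref{theorem:main}.

The remaining groups are ascending HNN extensions, as happens for the Lodha--Moore groups \cite{Zaremsky}. An element of $S'_{n}$ with unbounded domain is an integer translation on a ray. Every other non-empty element is the restriction of a member of $\Gamma_{n}$ to a bounded arc with bounded image. By cutting at the integers and using Lemma \ref{lemma:identify}, we see that $V(S'_{n})$ consists of those elements of $V([0,\infty))$ that agree with an integer translation on some ray.

Let $G_{k}$ be the subgroup supported in $[0,k)$, so that $G_{1} \cong V(I)$. Define $g \in F(S'_{n})$ to be $A^{-1}$ on $[0,1/2)$, to be $B^{-1}+1$ on $[1/2,1)$, and to be $x \mapsto x+1$ on $[1,\infty)$. Then $gG_{k}g^{-1} = G_{k+1}$ for $k \geq 1$, and
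\[ V(S'_{n}) = \Big( \bigcup_{k \geq 1} G_{k} \Big) \rtimes \langle g \rangle. \]
This is an ascending HNN extension of $G_{1}$. It acts cocompactly on its Bass--Serre tree with stabilizers of type $F_{\infty}$, and so it has type $F_{\infty}$. The same argument, restricted to increasing maps, applies to $F(S'_{n})$.
\end{proof}

\subsection{The groups $H_{P}(\Lambda)$}

\begin{proof}[Proof of Theorem \ref{theorem:monod}]
Put $\Gamma = PSL_{2}(\Lambda)$. If a homeomorphism is given by different elements of $\Gamma$ on the two sides of a point, then that point has non-trivial stabilizer. So we may delete from $P$ all points with trivial stabilizer, without changing $H_{P}(\Lambda)$.

Suppose that $\Lambda$ is a finitely generated ring of algebraic numbers. Its fraction field $K$ is a number field. Let $\OO_{K}$ be the ring of integers of $K$. The ring $\OO$ generated by $\Lambda$ and $\OO_{K}$ is a finitely generated ring between $\OO_{K}$ and $K$, so it is a ring of $\SSS$-integers with $\SSS$ finite. Since $\Q\Lambda = K$, there is a positive integer $k$ with $k\OO_{K} \subseteq \Lambda$, and then $k\OO \subseteq \Lambda$. Thus $SL_{2}(\Lambda)$ contains the principal congruence subgroup of level $k$ in $SL_{2}(\OO)$, and $\Gamma$ satisfies Standing Assumption \ref{assumption:standing}. Moreover $H_{P}(\Lambda) = F(J)$ for the string $J = [\infty,0)\,[0,\infty)$. By Theorem \ref{theorem:main}, this group has type $F_{\infty}$ if and only if $P/\Gamma$ is finite.

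It remains to show that, if $H_{P}(\Lambda)$ has type $F_{\infty}$, then $\Lambda$ is a finitely generated ring of algebraic numbers. Taking the germ at $+\infty$ retracts $H_{P}(\Lambda)$ onto its subgroup
\[ \Gamma_{\infty} = \{ x \mapsto u^{2}x + a \mid u \in \Lambda^{\times}, \ a \in \Lambda \}. \]
So $\Gamma_{\infty}$ has type $FP_{\infty}$, and in particular it is generated by finitely many maps $x \mapsto u_{i}^{2}x + a_{i}$. Since it contains every translation by an element of $\Lambda$, the numbers $u_{i}^{\pm 2}$ and $a_{i}$ generate $\Lambda$ as a ring.

The group $\Gamma_{\infty}$ is torsion-free and soluble. By a theorem of Kropholler \cite{Kropholler}, a torsion-free soluble group of type $FP_{\infty}$ has finite cohomological dimension. Hence the additive group of $\Lambda$ contains no free abelian group of infinite rank. It therefore contains no polynomial ring $\Z[y]$, and every element of $\Lambda$ is algebraic.
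\end{proof}

\begin{corollary}
If $\Lambda \subseteq \R$ is any ring of algebraic numbers, then the group $H_{\PP}(\Lambda)$ of all increasing piecewise-$PSL_{2}(\Lambda)$ homeomorphisms of $\R$ is a directed union of subgroups of type $F_{\infty}$.
\end{corollary}

\begin{proof}
It is the directed union of the groups $H_{P}(\Lambda')$, where $\Lambda'$ is a finitely generated subring of $\Lambda$ and $P$ is a finite union of $PSL_{2}(\Lambda')$-orbits containing $\infty$. These have type $F_{\infty}$ by Theorem \ref{theorem:monod}.
\end{proof}

\end{document}
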